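\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Short proofs of two mean curvature inequalities]{Short proofs of two inequalities involving mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of both main theorems in Miura's paper on mean curvature inequalities for closed surfaces.
  The first is a Gage-type lower bound for the Willmore energy of convex surfaces.
  We obtain it by testing the first variation formula twice and averaging over the tangent planes, which also lowers the constant from $108\pi$ to $24$.
  The second is Topping's diameter inequality with a remainder term for simply-connected axisymmetric surfaces.
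  We obtain it, with a larger remainder and an optimal coefficient, by combining a computation of Helmers with an elementary diameter estimate.
\end{abstract}

\maketitle

\section{Introduction}

In what follows a \emph{surface} is a smooth closed surface immersed in $\mathbb{R}^3$, and it is \emph{convex} if it is the boundary of a convex body.
The mean curvature $H$ is half the sum of the principal curvatures, and is nonnegative on convex surfaces.
Our aim is to simplify the proofs of the two main theorems of Miura \cite{Miura2021}, one of Gage type and one concerning Topping's conjecture.
The two arguments are independent of each other and use no result of \cite{Miura2021}.

\subsection{The Gage-type inequality for convex surfaces}

Gage \cite{Gage1983} showed that $\int\kappa^2\geq\pi\cdot(\text{length})/(\text{enclosed area})$ for closed convex plane curves.
Miura \cite[Theorem 1.1]{Miura2021} found a counterpart for a convex surface of area $A$ and enclosed volume $V$, with the constant $108\pi$.
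We prove his theorem in the following form.

\begin{theorem}\label{thm:Gage}
  Every convex surface $\Sigma\subset\mathbb{R}^3$ satisfies
  \begin{equation}\label{eq:Gage}
    \frac{A}{V}\int_\Sigma H \leq 24\int_\Sigma H^2.
  \end{equation}
  The statement becomes false if $24$ is replaced by any number less than $4$.
\end{theorem}

As in \cite{Miura2021}, Minkowski's inequality $\int_\Sigma H\geq\sqrt{4\pi A}$ for convex surfaces \cite[\S20]{Burago1988} turns \eqref{eq:Gage} at once into a bound for the isoperimetric ratio.

\begin{corollary}
  Every convex surface satisfies $A^{3/2}/V\leq\frac{12}{\sqrt{\pi}}\int_\Sigma H^2$.
\end{corollary}

The only earlier proof of Theorem \ref{thm:Gage} that we know is the original one.
It introduces a ratio of widths called the degeneracy, and bounds the Willmore energy below by this ratio through slicing, a curvature estimate for plane curves in a strip, and a bound on the slope of the surface along the slices.
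It then compares the degeneracy with $A/V$ by means of a circumscribed box and an inscribed polyhedron, and finally uses the mean-width formula for $\int H$.

The difficulty is that the plain Cauchy--Schwarz inequality $(\int H)^2\leq A\int H^2$ is far from sharp for flat bodies, whose curvature concentrates on a small area.
Our idea is to apply it on $\Sigma\times\Sigma$ instead, with the weight
\[
  w(p,q):=1-\big(\nu(p)\cdot\nu(q)\big)^2\in[0,1],
\]
where $\nu$ is the outer unit normal.
This weight retains half of the total mean curvature, while its own integral is controlled by the volume:
\begin{equation}\label{eq:weight}
  \iint_{\Sigma\times\Sigma}H(p)\,w\geq\frac{A}{2}\int_\Sigma H,
  \qquad
  \iint_{\Sigma\times\Sigma}w\leq 6V\int_\Sigma H.
\end{equation}
Each estimate comes from one integration by parts, and \eqref{eq:Gage} follows from them in one line.

Some of the ingredients are familiar.
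Gage's proof also rests on the Cauchy--Schwarz inequality, with the support function in the role of the weight.
Testing the first variation with affine vector fields is a standard device, see e.g.\ \cite{Simon1993}.
The inequality \eqref{eq:half} behind the first estimate in \eqref{eq:weight} is a known eigenvalue bound for a Minkowski tensor; see Dare \cite{Dare2026} for a complete description of such tensors.
What we add is the weight $w$, and the averaging over tangent planes that produces $A/V$ directly.

\subsection{Topping's inequality for axisymmetric surfaces}

Topping \cite{Topping1998} conjectured that $\int_\Sigma|H|>\pi\diam(\Sigma)$ for connected surfaces, where $\diam$ is the extrinsic diameter.
For simply-connected axisymmetric surfaces this follows from a lemma of Helmers \cite[Lemma 2.4]{Helmers2015}, and Miura \cite[Theorem 1.3]{Miura2021} proved it with a remainder term.
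The full conjecture has recently been settled, by Topping \cite{Topping2026} for embeddings and by Miura \cite{Miura2026} for immersions.
These two works bound $\int|H|$ below by the mean width, a bound which does not imply the remainder estimate (Remark \ref{rem:sharp}).

As in \cite{Miura2021}, a simply-connected axisymmetric surface $\Sigma$ is obtained by rotating about an axis a \emph{generating curve}, which may cross itself and meets the axis only at its two endpoints, the \emph{poles}.
Let $L$ be its length, and $T:[0,1]\to\mathbb{S}^2$ its unit tangent in the constant-speed parametrization.
Write the vector from the initial to the final pole as $a\omega$, where $a\geq0$ and $\omega$ is a unit vector along the axis.
Miura's remainder is
\[
  U(\Sigma):=\Big(\int_0^1\sqrt{1-T\cdot\omega}\,dt\Big)^2,
\]
and his theorem says that $\int_\Sigma|H|\geq(\pi+\sigma U(\Sigma))\diam(\Sigma)$ for some universal $\sigma>0$.
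By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:U}
  U(\Sigma)\leq\int_0^1(1-T\cdot\omega)\,dt=1-\frac{a}{L}=\frac12\int_0^1|T-\omega|^2\,dt.
\end{equation}
The larger quantity $1-a/L$ turns out to be easier to handle.

\begin{theorem}\label{thm:Topping}
  Every simply-connected axisymmetric surface $\Sigma\subset\mathbb{R}^3$ satisfies
  \begin{equation}\label{eq:additive}
    \int_\Sigma|H|\geq\pi\diam(\Sigma)+\frac{\pi}{2}(L-a),
  \end{equation}
  and consequently
  \begin{equation}\label{eq:Topping}
    \frac{1}{\diam(\Sigma)}\int_\Sigma|H|\geq\pi+\frac{\pi}{2}\Big(1-\frac{a}{L}\Big)\geq\pi+\frac{\pi}{2}U(\Sigma).
  \end{equation}
\end{theorem}

The coefficient $\pi/2$ in \eqref{eq:additive} is optimal.
We also recover the description of minimizing sequences in \cite[Corollary 1.4]{Miura2021}.

\begin{corollary}\label{cor:Topping}
  Let $\Sigma_n$ be simply-connected axisymmetric surfaces such that $\int_{\Sigma_n}|H|/\diam(\Sigma_n)\to\pi$.
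  After suitable similarities, their constant-speed generating curves converge to a unit-speed segment in $W^{1,r}(0,1)$ for all $1\leq r<\infty$.
\end{corollary}

The proof in \cite{Miura2021} passes to a convex surface through two rearrangements from \cite{Dalphin2016}, controls the diameter under each of them, and extracts $U$ with the help of explicit comparison surfaces.
We work on the given curve throughout.
The lower bound for $\int|H|$ (Lemma \ref{lem:length}) is Helmers's computation, with one more term retained in its last step; a closely related computation appears in \cite{Dalphin2016}.
Our contribution is the diameter estimate (Lemma \ref{lem:diameter}), whose error is exactly that term.

Section \ref{sec:Gage} contains the proof of Theorem \ref{thm:Gage}, and Section \ref{sec:Topping} those of Theorem \ref{thm:Topping} and Corollary \ref{cor:Topping}.

\subsection{Notation}

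Integrals over $\Sigma$ are taken with respect to area.
We write $\nabla$ for the tangential gradient, $S=D\nu$ for the shape operator, and $e^\top=e-(\nu\cdot e)\nu$ for the tangential part of a vector $e$.
We abbreviate $M:=\int_\Sigma|H|$ and $d:=\diam(\Sigma)$.

\section{The Gage-type inequality for convex surfaces}\label{sec:Gage}

Applied to $X=ue$, where $u$ is a smooth function and $e$ a constant vector, the first variation formula $\int_\Sigma\operatorname{div}_\Sigma X=2\int_\Sigma H\,X\cdot\nu$ reads
\begin{equation}\label{eq:variation}
  \int_\Sigma\nabla u\cdot e^\top=2\int_\Sigma Hu\,(\nu\cdot e).
\end{equation}
We use it for two choices of $u$.

\begin{lemma}\label{lem:direction}
  Let $\Sigma$ be convex, let $q\in\Sigma$, and put $e=\nu(q)$.
  Then
  \begin{align}
    \int_\Sigma H|e^\top|^2&\geq\frac{M}{2},\label{eq:half}\\
    \int_\Sigma|e^\top|^2&\leq2\int_\Sigma H(p)\,(q-p)\cdot\nu(q)\,dp.\label{eq:height}
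  \end{align}
\end{lemma}

\begin{proof}
  By convexity $S$ is nonnegative, and its trace is $2H$, so $Se^\top\cdot e^\top\leq2H|e^\top|^2$.
  Take $u=\nu\cdot e$ in \eqref{eq:variation}.
  Since $\nabla u=Se^\top$ and $u^2=1-|e^\top|^2$, we get
  \[
    2\int_\Sigma H\big(1-|e^\top|^2\big)=\int_\Sigma Se^\top\cdot e^\top\leq2\int_\Sigma H|e^\top|^2,
  \]
  which is \eqref{eq:half}.

  Next take $u(p)=(p-q)\cdot e$, so that $\nabla u=e^\top$.
  As $\Sigma$ lies on one side of its tangent plane at $q$, we have $u\leq0$ and hence $Hu\,(\nu\cdot e)\leq-Hu$.
  Thus \eqref{eq:variation} gives \eqref{eq:height}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gage}]
  For $e=\nu(q)$, the value of $|e^\top|^2$ at $p$ is $w(p,q)$.
  By the divergence theorem,
  \[
    \int_\Sigma(q-p)\cdot\nu(q)\,dq=3V\qquad\text{for every }p.
  \]
  Integrating \eqref{eq:half} and \eqref{eq:height} over $q\in\Sigma$ therefore gives the two estimates in \eqref{eq:weight}.
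  Since $w^2\leq w$, the Cauchy--Schwarz inequality yields
  \[
    \Big(\frac{AM}{2}\Big)^2\leq\Big(\iint H(p)\,w\Big)^2\leq\iint H(p)^2\iint w\leq\Big(A\int_\Sigma H^2\Big)\cdot6VM.
  \]
  Dividing by $AVM/4$, we obtain \eqref{eq:Gage}.

  For the last assertion we use long capped cylinders, as in \cite{Miura2021}.
  Fix a smooth convex function $\psi:\mathbb{R}\to[0,\infty)$ vanishing exactly on $(-\infty,0]$.
  For $h>0$ the convex surface $\{p_1^2+p_2^2+\psi(|p_3|-h/2)=1\}$ consists of a cylinder of radius $1$ and height $h$ and two caps whose shape does not depend on $h$.
  Up to errors bounded in $h$, we thus have $A=2\pi h$, $V=\pi h$, $\int H=\pi h$ and $\int H^2=\pi h/2$.
  Hence $\frac{A}{V}\int H\big/\int H^2\to4$ as $h\to\infty$.
\end{proof}

We do not determine the optimal constant, which by the above lies in $[4,24]$.

\begin{remark}[Other dimensions and exponents]
  For a closed convex hypersurface in $\mathbb{R}^{n+1}$, with $H$ the average of the principal curvatures, the same proof gives \eqref{eq:weight} with $n(n+1)$ in place of $6$.
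  Using H\"older's inequality in the last step, we find for $1<r<\infty$ that
  \[
    \Big(\frac{A}{V}\Big)^{r-1}\int_\Sigma H\leq2^r\big(n(n+1)\big)^{r-1}\int_\Sigma H^r.
  \]
\end{remark}

\section{Topping's inequality for axisymmetric surfaces}\label{sec:Topping}

Take the axis to be the $z$-axis, with $\omega=(0,0,1)$, and parametrize the generating curve by arclength as $(x,z):[0,L]\to\mathbb{R}^2$.
Then $x(0)=x(L)=0$, $x>0$ on $(0,L)$, and $z(L)-z(0)=a\geq0$.
Write $(x',z')=(\cos\theta,\sin\theta)$ with $\theta$ Lipschitz; no further regularity is needed.
The principal curvatures are $\theta'$ and $(\sin\theta)/x$, and the area element is $2\pi x\,ds$, so
\begin{equation}\label{eq:M}
  M=\pi\int_0^L|\sin\theta+x\theta'|\,ds.
\end{equation}
We estimate both $M$ and $d$ in terms of
\[
  Q:=\int_0^L(x')^2\,ds.
\]

\subsection{Mean curvature estimate}

Without the term $Q/2$, the next lemma is \cite[Lemma 2.4]{Helmers2015}, and we follow the computation given there.

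\begin{lemma}\label{lem:length}
  We have $M\geq\pi(L+Q/2)$.
\end{lemma}

\begin{proof}
  Put $\varphi:=\arcsin(\cos\theta)\in[-\pi/2,\pi/2]$, so that $\sin\varphi=x'$ and $\cos\varphi=|\sin\theta|$.
  Since $\arcsin\circ\cos$ is $1$-Lipschitz, $\varphi$ is Lipschitz with $|\varphi'|\leq|\theta'|$ almost everywhere.
  We claim that almost everywhere
  \[
    |\sin\theta+x\theta'|\geq\cos\varphi-x\varphi'.
  \]
  Where $\sin\theta\neq0$ we have $\varphi'=-\sgn(\sin\theta)\theta'$, so the right-hand side is $\pm(\sin\theta+x\theta')$.
  Where $\sin\theta=0$ the claim follows from $|\varphi'|\leq|\theta'|$.
  Inserting it into \eqref{eq:M} and integrating by parts, we get
  \[
    \frac{M}{\pi}\geq\int_0^L(\cos\varphi+\varphi\sin\varphi)\,ds\geq\int_0^L\Big(1+\frac12\sin^2\varphi\Big)\,ds=L+\frac{Q}{2}.
  \]
  The second inequality holds because the difference of the integrands is even in $\varphi$, vanishes at $0$, and has derivative $(\varphi-\sin\varphi)\cos\varphi\geq0$ on $[0,\pi/2]$.
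\end{proof}

\subsection{Diameter estimate}

\begin{lemma}\label{lem:diameter}
  We have $d\leq L$ and $2d\leq L+a+Q$.
\end{lemma}

\begin{proof}
  Choose two points of $\Sigma$ at distance $d$, lying on the parallels with parameters $s\leq t$.
  Put $\ell:=t-s$ and $m:=L-\ell$.
  Joining the points along meridians through one pole or the other gives $d\leq\min\{s+t,\,2L-s-t\}\leq L$.
  Joining the first point to the initial pole, the second to the final pole, and the two poles by a segment gives
  \begin{equation}\label{eq:poles}
    d\leq s+a+(L-t)=m+a.
  \end{equation}
  The vertical distance between the points is at most $\ell$, and their horizontal distance is at most
  \[
    x(s)+x(t)\leq\int_{[0,s]\cup[t,L]}|x'|\leq\sqrt{mQ}.
  \]
  Hence $d^2\leq\ell^2+mQ$.

  If $2d\leq m+Q$, we are done, since $m\leq L$ and $a\geq0$.
  Otherwise $d^2\leq\ell^2+(2d-Q)Q$, that is, $(d-Q)^2\leq\ell^2$.
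  Then $d\leq\ell+Q$, and adding \eqref{eq:poles} gives $2d\leq L+a+Q$.
\end{proof}

\subsection{Remainder and rigidity}

\begin{proof}[Proof of Theorem \ref{thm:Topping}]
  By Lemmas \ref{lem:length} and \ref{lem:diameter},
  \[
    \frac{M}{\pi}-d\geq\Big(L+\frac{Q}{2}\Big)-\frac{L+a+Q}{2}=\frac{L-a}{2},
  \]
  which is \eqref{eq:additive}.
  Dividing by $d$ and using $d\leq L$ and \eqref{eq:U}, we obtain \eqref{eq:Topping}.
\end{proof}

\begin{remark}[Optimality of the coefficient]\label{rem:sharp}
  Let $\Sigma_\varepsilon$ be the image of the unit sphere under the map $p\mapsto(\varepsilon p_1,\varepsilon p_2,(p_3-\frac12)^2)$.
  This is a smooth surface, generated by the curve $(\varepsilon\sin u,(\cos u-\frac12)^2)$, $u\in[0,\pi]$.
  Here $a=2$, while $L\to5/2$ and $d\to9/4$ as $\varepsilon\to0$.
  The tangent vector $(\varepsilon\cos u,\sin u-\sin2u)$ is parallel to any given line at most four times, because a nonzero trigonometric polynomial of degree at most two has at most four zeros in a period.
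  Hence $\int_0^L|\theta'|\leq4\pi$, and \eqref{eq:M} gives $M\leq\pi L+4\pi^2\varepsilon$.
  Together with \eqref{eq:additive}, this shows that $(M-\pi d)/(L-a)\to\pi/2$.

  The convex hulls of $\Sigma_\varepsilon$ collapse to a segment, so the mean-width bound of \cite{Topping2026,Miura2026} gives only $M/d\geq\pi+o(1)$ for this family.
  On the other hand $U(\Sigma_\varepsilon)$ stays away from zero, since $T\cdot\omega\leq0$ on a fixed proportion of the curve.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:Topping}]
  Apply similarities so that each generating curve $\gamma_n$ has length $1$, starts at the origin, and has $\omega=(0,0,1)$.
  Then $\gamma_n'$ is the unit tangent, and \eqref{eq:Topping} and \eqref{eq:U} give $\gamma_n'\to\omega$ in $L^2(0,1)$.
  As $|\gamma_n'-\omega|\leq2$, the convergence holds in $L^r(0,1)$ for all $r<\infty$.
  Integrating, we also get $\gamma_n(t)\to t\omega$ uniformly.
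\end{proof}

\end{document}
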